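\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Finite generation of cohomology]
{Finite generation of the cohomology of semi-positive adjoint line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\xdiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $G$ be a semi-positive line bundle on a compact K\"ahler manifold $X$
such that $aG-K_X$ is semi-positive for some $a\geq 0$. Although $G$ need
not be semi-ample, we prove that $\bigoplus_m H^q(X,mG)$ is a finitely
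generated module over the section ring of $G$ for every $q$. Hence
$h^q(X,mG)$ is eventually a quasi-polynomial, whose growth is governed by
the Iitaka dimension of $G$. This applies to every semi-positive line bundle
on a compact K\"ahler manifold with non-negative Ricci curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{int}

The cohomology groups of the powers of a semi-ample line bundle $G$ form
finitely generated modules over its section ring. This goes back to Zariski
\cite{zariski}. The basepoint-free theorem gives semi-ampleness when $G$ is
nef and $aG-K_X$ is nef and big. Without bigness, semi-ampleness fails, and
one may ask whether the finiteness survives. Our main theorem shows that it
does when nefness is strengthened to semi-positivity. Here a line bundle is
\emph{semi-positive} if it has a smooth hermitian metric with semi-positive
curvature, and line bundles are written additively.

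\begin{thm}[Main Theorem]\label{main}
Let $X$ be a connected compact K\"ahler manifold and let $G$ be a holomorphic
line bundle on $X$ with the following properties.
\begin{itemize}
\item[(i)] $G$ is semi-positive.
\item[(ii)] $aG-K_X$ is semi-positive for some integer $a\geq 0$.
\end{itemize}
Then $R=\bigoplus_{m\geq 0}H^0(X,mG)$ is a finitely generated
$\mathbb C$-algebra, and
$$
\bigoplus_{m>a}H^q(X,mG)
$$
is a finitely generated torsion-free $R$-module for every $q\geq 0$.
The same is true, for all $p,q\geq 0$, of the $R$-modules
$$
\bigoplus_{m>0}H^q(X,K_X+mG)\quad\text{and}\quad
\bigoplus_{m\geq 0}H^0(X,(\Omega^1_X)^{\otimes p}\otimes mG).
$$
\end{thm}

Our contribution is the finite generation of the modules. To our knowledge
it is new for $q>0$ even when $X$ is projective and $G=-K_X$. The
torsion-freeness is Enoki's injectivity theorem \cite{enoki}. For projective
$X$, the finite generation of $R$ is due to Gongyo and Takayama
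\cite[Theorem 5.4]{gt}. Condition (ii) cannot be omitted, and the theorem is
false if ``semi-positive'' is replaced by ``nef'' (see Section \ref{ex}).

The first consequence concerns the Riemann--Roch problem. We write
$\kappa(G)$ for the Iitaka dimension. A \emph{quasi-polynomial} is a function
on $\mathbb Z$ which is a polynomial on each residue class modulo some
positive integer. Its degree is the largest degree of these polynomials.

\begin{cor}[Growth of cohomology]\label{growth}
In Theorem \ref{main}, the function $m\mapsto h^q(X,mG)$ agrees with a
quasi-polynomial for $m\gg 0$. Moreover, the following statements hold for
every $q$.
\begin{itemize}
\item[(1)] If $\kappa(G)=-\infty$, then $H^q(X,mG)=0$ for $m\gg 0$.
\item[(2)] If $\kappa(G)\geq 0$, then either $H^q(X,mG)=0$ for every $m>a$,
or the quasi-polynomial has degree exactly $\kappa(G)$.
\end{itemize}
\end{cor}

For an arbitrary semi-positive line bundle on an $n$-dimensional compact
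manifold, Berndtsson \cite{berndtsson} proved that $h^q(X,mG)=O(m^{n-q})$.
Under condition (ii), Corollary \ref{growth} gives the exact exponent.
It can also be read as an existence theorem for sections.

\begin{cor}[Lower bound for the Iitaka dimension]\label{kappa}
In Theorem \ref{main}, assume that $c_1(G)^k\cdot\mathrm{td}_{n-k}(X)\ne 0$,
where $n=\dim X$ and $0\leq k\leq n$. Then $\kappa(G)\geq k$.
\end{cor}

Conditions (i) and (ii) take a simple form in the following case.

\begin{cor}[Non-negative Ricci curvature]\label{ricci}
Let $X$ be a connected compact K\"ahler manifold with non-negative Ricci
curvature. Then the conclusions above hold for every semi-positive line
bundle on $X$. In particular, $\sum_{m\geq 0}h^q(X,-mK_X)T^m$ is a rational
function of $T$ for every $q$.
\end{cor}

The closest earlier work concerns nonvanishing, which corresponds to $k=0$
in Corollary \ref{kappa}. The idea of passing from cohomology classes to
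twisted holomorphic forms, then to their determinants, and finally to
sections is due to Demailly, Peternell, and Schneider \cite{dps2}. It was
developed by Verbitsky \cite{verbitsky}, by Lazi\'c and Peternell \cite{lp},
and in \cite{lmptx}. The recent preprints \cite{oa1} and \cite{oa2} prove
that $\kappa(-K_X)\geq 0$ for every projective manifold with semi-positive
$-K_X$. They need no assumption on Euler characteristics, so
Corollary \ref{kappa} does not contain their theorem. A step in \cite{oa2}
removes a fixed pseudo-effective error from an unbounded sequence of
effective twists. Proposition \ref{rank1} below is a finite generation
statement in the same spirit. When $K_X$ is pseudo-effective, $c_1(G)$ is
represented by a semi-ample $\mathbb Q$-line bundle by \cite{oa3}. This can
fail in our setting (see Example \ref{ex1}). We do not use these preprints.

The proof runs as follows. By Enoki's argument, harmonic forms identify the
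cohomology module with a module of holomorphic polyvector fields which are
tangent to the null directions of the curvature. Yau's theorem shows that the
divisor $N$ of a determinant of such fields is numerically bounded by $G$.
The main step is to prove that the bigraded section ring of $G$ and $N+lG$ is
finitely generated for $l\gg 0$. As in the work of Fujino and Mori \cite{fm},
we descend to the base of an Iitaka fibration. The bound on $N$ supplies an
ample part in the boundary along \emph{every} ray of the grading cone,
including the extremal ones. We can then apply \cite{bchm} or \cite{cl}.

The paper is organized as follows. Section \ref{pre} fixes the terminology,
states the theorems that we quote, and proves several lemmas. Section
\ref{proof} contains the proof of Theorem \ref{main}. The corollaries are
proved in Section \ref{cors}. In Section \ref{ex}, we test the hypotheses on
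projective bundles over curves.

\section{Preliminaries}\label{pre}

Throughout the paper, $X$ is a connected compact K\"ahler manifold of
dimension $n\geq 1$, $\mathbb N=\{0,1,2,\ldots\}$, and
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Curvature forms are
normalized so as to represent Chern classes. For a $\mathbb Q$-divisor $H$ on
a smooth projective variety $Z$, the space $H^0(Z,H)$ consists of $0$ and the
rational functions $g$ with $\xdiv g+H\geq 0$.

\begin{say}[Weights]
A \emph{weight} $\phi$ on a $\mathbb Q$-line bundle is the system of local
functions describing a singular hermitian metric $e^{-\phi}$. Its curvature
is $dd^c\phi$. We call $\phi$ \emph{klt} if it is plurisubharmonic (psh) and
$e^{-p\phi}$ is locally integrable for some $p>1$.
\end{say}

\begin{defn}
A line bundle $D$ on $X$ is \emph{of adjoint type} if $tD-K_X$ has a klt
weight for some positive rational number $t$.
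\end{defn}

\begin{lem}\label{klt}
{\em (1)} If $D_1,\ldots,D_r$ are of adjoint type, then so is $\sum b_iD_i$
for every $b\in\mathbb N^r\setminus\{0\}$.

{\em (2)} If $\phi$ is a klt weight and $\chi$ is a psh weight on $X$, then
$\phi+\varepsilon\chi$ is klt for every small rational $\varepsilon>0$.
\end{lem}

\begin{proof}
(1) Let $\phi_i$ be a klt weight on $t_iD_i-K_X$ and put
$t=(\sum b_i/t_i)^{-1}$. The convex combination $\sum(tb_i/t_i)\phi_i$ is a
klt weight on $t\sum b_iD_i-K_X$.

(2) By Skoda's integrability theorem and the compactness of $X$, the function
$e^{-c\chi}$ is locally integrable for some $c>0$. We conclude by H\"older's
inequality.
\end{proof}

\begin{say}[Three known theorems]
Apart from standard results, such as Hironaka's flattening theorem and Chow
lemma \cite{hironaka} and Yau's theorem \cite{yau}, we use the following
three statements.
\end{say}

\begin{thm}[{\cite{bchm}, \cite[Theorem A]{cl}}]\label{fg}
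Let $Z$ be a smooth projective variety and let $A$ be an ample
$\mathbb Q$-divisor. Let $B_1,\ldots,B_s$ be $\mathbb Q$-divisors with
coefficients in $[0,1)$ such that $\sum B_j$ has simple normal crossing
support. Then the ring
$\bigoplus_{n\in\mathbb N^s}H^0(Z,\sum_j n_j(K_Z+A+B_j))$
is finitely generated.
\end{thm}

\begin{thm}[{\cite{bp}, \cite[Theorem 1.2]{cao}}]\label{bergman}
Let $f:Y\to Z$ be a surjective morphism with connected fibers between compact
K\"ahler manifolds, and let $F$ be a line bundle on $Y$ with a psh weight
$\phi_F$. Assume that $K_{Y/Z}+F$ has a nonzero square integrable holomorphic
section on almost every smooth fiber $Y_z$. Then $K_{Y/Z}+F$ has a psh weight
which agrees almost everywhere with the fiberwise Bergman weight
$$
y\longmapsto\log\sup\Bigl\{|u(y)|^2\ ;\
u\in H^0(Y_z,K_{Y_z}+F),\ \int_{Y_z}|u|^2e^{-\phi_F}\leq 1\Bigr\},
$$
where $z=f(y)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{popovici}}]\label{morse}
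Let $\alpha$ and $\beta$ be nef classes on an $n$-dimensional compact
K\"ahler manifold. If $\alpha^n>n\,\alpha^{n-1}\cdot\beta$, then
$\alpha-\beta$ contains a K\"ahler current.
\end{thm}

\begin{defn}[$G$-bounded line bundles]
Let $G$ be a nef line bundle on $X$. A line bundle or divisor $M$ is
\emph{$G$-bounded} if there is a constant $c>0$ such that
$$
M\cdot\alpha^{n-1}\leq c\,G\cdot\alpha^{n-1}
$$
for every K\"ahler class $\alpha$ on $X$.
\end{defn}

Sums of $G$-bounded line bundles are $G$-bounded, and so is $mG$ for every
$m\in\mathbb Z$.

\begin{lem}\label{dominate}
Let $M$ be $G$-bounded and let $\mu:Y\to X$ be a bimeromorphic morphism from
a compact K\"ahler manifold. Let $P$ be a nef line bundle on $Y$ such that
$\mu^*M-P$ is pseudo-effective. Then $\mu^*G-\varepsilon P$ is
pseudo-effective for some $\varepsilon>0$.
\end{lem}

\begin{proof}
Fix a K\"ahler form $\omega$ and put $\alpha=c_1(G)+s[\omega]$ with $s>0$.
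Then
$$
P\cdot(\mu^*\alpha)^{n-1}\leq M\cdot\alpha^{n-1}
\leq c\,G\cdot\alpha^{n-1}\leq c\,(\mu^*\alpha)^n.
$$
By Theorem \ref{morse}, $\mu^*\alpha-\frac{1}{2nc}P$ is big. Now let $s\to0$.
\end{proof}

\begin{say}[From weights to divisors]
The next lemma is a standard use of Demailly's approximation
(cf.~\cite{demailly}). Recall that \emph{sub-klt} means klt with negative
coefficients allowed in the boundary.
\end{say}

\begin{lem}\label{approx}
Let $Z$ be a smooth projective variety, and let $A$ be a very ample divisor
with a smooth weight $\rho$ such that $\omega_A=dd^c\rho>0$. Let $T$ be a
$\mathbb Q$-divisor with a psh weight $\psi$ such that
$dd^c\psi\geq\delta\omega_A$ for a rational $\delta>0$. Let $\Gamma$ be an
effective $\mathbb Q$-divisor, with local multivalued equation $h_\Gamma$,
such that $|h_\Gamma|^2e^{-\psi}$ is locally integrable. Then there is an
effective $\mathbb Q$-divisor $\Delta\sim_{\mathbb Q}T-\frac\delta2A$ such
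that $(Z,\Delta-\Gamma)$ is sub-klt.
\end{lem}

\begin{proof}
The weight $u=\psi-\delta\rho$ on $T-\delta A$ is psh. Take a sufficiently
divisible $m\geq 2$ such that $\frac{m\delta}{2}A-K_Z-(\dim Z)A$ is ample, and
let $\mathcal J(mu)$ be the multiplier ideal of $e^{-mu}$. By Nadel's
vanishing theorem and Castelnuovo--Mumford regularity, the sheaf
$\mathcal O_Z(m(T-\frac\delta2A))\otimes\mathcal J(mu)$ is globally generated.

Let $g_1,\ldots,g_l$ be local generators of $\mathcal J(mu)$. The
Ohsawa--Takegoshi extension theorem gives $e^{mu}\leq C\sum|g_i|^2$ locally.
Hence $|h_\Gamma|^2(\sum|g_i|^2)^{-1/m}$ is locally integrable. Let
$\pi:Z'\to Z$ be a log resolution of $\mathcal J(mu)$ and $\Gamma$, with
$\mathcal J(mu)\mathcal O_{Z'}=\mathcal O_{Z'}(-F)$. The integrability says
that all coefficients of $\frac1mF-\pi^*\Gamma-K_{Z'/Z}$ are less than one.
Let $m\Delta$ be the divisor of a general section of the above sheaf. By
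Bertini's theorem, $\pi^*\Delta=\frac1m(F+F')$, where $F'$ is smooth and
transversal to the other divisors. Thus $(Z,\Delta-\Gamma)$ is sub-klt.
\end{proof}

\begin{say}[Harmonic forms]
We identify $\Omega_X^{n-q}$ with $\bigwedge^qT_X\otimes K_X$ by contraction.
The following lemma is a reformulation of the argument of Enoki \cite{enoki}
and Takegoshi \cite{takegoshi}.
\end{say}

\begin{lem}\label{harmonic}
Let $\omega$ be a K\"ahler form on $X$. Let $F$ be a line bundle with a smooth
metric of curvature $\Theta\geq 0$, and put
$\mathcal K_x=\ker\Theta_x\subset T_{X,x}$. Then $v\mapsto[\omega^q\wedge v]$
is an isomorphism onto $H^q(X,K_X+F)$ from the space of
$v\in H^0(X,\bigwedge^qT_X\otimes(K_X+F))$ such that
$$
v(x)\in{\textstyle\bigwedge^q}\mathcal K_x\otimes(K_X+F)_x
\quad\text{for every }x\in X.
$$
\end{lem}

\begin{proof}
A smooth $F$-valued $(n,q)$-form can be written uniquely as
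$u=\omega^q\wedge v$ with $v$ of type $(n-q,0)$, and $*u$ is a nonzero
constant multiple of $v$. At a given point, diagonalize $\Theta$ in an
orthonormal basis $e_1,\ldots,e_n$ of $T_X$, with eigenvalues
$\lambda_j\geq 0$, and write $v=\sum_{|J|=q}e_J\otimes v_J$. Since
$D'^*=-*\bar\partial*$, Nakano's identity reads
$$
\|\bar\partial u\|^2+\|\bar\partial^*u\|^2
=c_1\|\bar\partial v\|^2
+c_2\int_X\sum_J\Bigl(\sum_{j\in J}\lambda_j\Bigr)|v_J|^2\,\omega^n
$$
with positive constants $c_1$ and $c_2$. Therefore $u$ is harmonic if and only
if $v$ is holomorphic and $v_J=0$ whenever $\lambda_j>0$ for some $j\in J$.
The Hodge theorem completes the proof.
\end{proof}

We also need the following form of Bochner's inequality. For a hermitian
holomorphic vector bundle $E$, let $\mathcal M(E)$ denote its \emph{mean
curvature}, that is, the endomorphism
$\tr_\omega\frac{\sqrt{-1}}{2\pi}\Theta(E)$.

\begin{lem}\label{bochner}
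Let $w$ be a nonzero holomorphic section of $E$ which vanishes along an
effective divisor $N$. If $\langle\mathcal M(E)w,w\rangle\leq\lambda|w|^2$ for
a smooth function $\lambda$, then
$n\,N\cdot[\omega]^{n-1}\leq\int_X\lambda\,\omega^n$.
\end{lem}

\begin{proof}
By solving a Poisson equation, we find a smooth metric on $\mathcal O_X(N)$
with mean curvature $\lambda+c$, where $c$ is a constant. Regard $w$ as a
holomorphic section $w'$ of $E(-N)$. Bochner's formula gives
$$
0\leq\frac1{2\pi}\int_X|D'w'|^2\omega^n
=\int_X\langle\mathcal M(E(-N))w',w'\rangle\omega^n
\leq-c\int_X|w'|^2\omega^n.
$$
Hence $c\leq 0$. The lemma follows because
$n\,N\cdot[\omega]^{n-1}=\int_X(\lambda+c)\omega^n$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Most of this section is occupied by the proof of the following proposition.

\begin{prop}\label{key}
Let $G$ be a nef line bundle on $X$. Let $D_1,\ldots,D_r$ be $G$-bounded line
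bundles of adjoint type such that every $D_i-G$ is pseudo-effective. Put
$D_b=\sum b_iD_i$. Then
$$
S=\bigoplus_{b\in\mathbb N^r}S_b,\qquad S_b=H^0(X,D_b),
$$
is a finitely generated $\mathbb C$-algebra.
\end{prop}

We prove it in \ref{step1}--\ref{step5}. The description of $S$ by a piecewise
linear family of divisors in \ref{step2} is in the style of Altmann and
Hausen \cite{ah}.

\begin{say}[The field of the ring]\label{step1}
Let $\Lambda\subset\mathbb Z^r$ be the group generated by the degrees $b$ with
$S_b\ne 0$. Let $k$ be the field of quotients of homogeneous elements of $S$
of the same degree. It is a subfield of the field of meromorphic functions on
$X$, so it is finitely generated over $\mathbb C$.

For each element of a basis of $\Lambda$, choose a quotient of nonzero
homogeneous elements which has that degree. By taking products, we obtain
meromorphic sections $\tau^b$ of $D_b$, for $b\in\Lambda$, with
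$\tau^{b+b'}=\tau^b\tau^{b'}$. Put $E_b=\xdiv\tau^b$ and extend $b\mapsto E_b$
linearly to $\Lambda_{\mathbb R}$. For $b\in\Lambda\cap\mathbb N^r$, we have
\begin{equation}\label{Sb}
S_b=\{g\tau^b\ ;\ g\in k^*,\ \xdiv g+E_b\geq 0\text{ on }X\}\cup\{0\}.
\end{equation}

We call a prime divisor of $X$ \emph{special} if some nonzero homogeneous
element of $S$ vanishes on it. The components of $E_b$ are special, and so are
the components of $\xdiv g$ for $g\in k^*$. Conversely,
\begin{equation}\label{special}
\text{a meromorphic function with only special poles lies in }k.
\end{equation}
Indeed, if $g$ is such a function, then $gs$ is holomorphic for a suitable
nonzero homogeneous $s\in S$, and $g=(gs)/s$.
\end{say}

\begin{say}[Divisors on the base]\label{step2}
Apply the flattening theorem to the graph of the meromorphic map from $X$ to a
projective model of $k$. After resolving the base and normalizing, we obtain a
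smooth projective variety $Z$ with function field $k$, a normal compact space
$W$, a bimeromorphic morphism $W\to X$, and an equidimensional surjective
morphism $W\to Z$. Choose a bimeromorphic morphism $Y\to W$ from a compact
K\"ahler manifold, and let
$$
\mu:Y\to X,\qquad f:Y\to Z
$$
be the induced maps. The pull-backs of $E_b$ to $W$ and $Y$ are again denoted
by $E_b$. Every prime divisor of $X$ appears on $W$ and on $Y$.

By equidimensionality, a prime divisor $P$ of $W$ either maps onto $Z$, in
which case we call it \emph{horizontal}, or maps onto a prime divisor $Q$ of
$Z$. In the second case we write $P\to Q$, and $m_P$ denotes the coefficient
of $P$ in the pull-back of $Q$. We use the same notation on $Y$. For
$g\in k^*$, we have $\ord_Pg=0$ in the first case and $\ord_Pg=m_P\ord_Qg$ in
the second. Put
$$
\mathcal C=\{b\in\Lambda_{\mathbb R}\cap\mathbb R^r_{\geq0}\ ;\
\ord_PE_b\geq 0\text{ for every horizontal }P\subset W\}
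$$
and
$$
H_b=\sum_Q\Bigl(\min_{P\subset W,\ P\to Q}\frac{\ord_PE_b}{m_P}\Bigr)Q.
$$
Only finitely many prime divisors occur in the $E_b$. Thus $\mathcal C$ is a
pointed rational polyhedral cone, and it is a finite union of rational
simplicial cones on each of which $b\mapsto H_b$ is linear.

The condition in \eqref{Sb} can be checked on $W$. Hence $S_b=0$ unless
$b\in\mathcal C\cap\Lambda$, and for $b\in\mathcal C\cap\Lambda$ we have
\begin{equation}\label{base}
S_b=H^0(Z,H_b)\,\tau^b\qquad\text{and}\qquad E_b\geq f^*H_b\ \text{ on }Y.
\end{equation}
The inequality holds on $W$ by definition, and we pull it back to $Y$.

If $Z$ is a point, then $S$ is the algebra of the monoid
$\mathcal C\cap\Lambda$, which is finitely generated by Gordan's lemma. From
now on we assume that $d=\dim Z>0$. We fix a very ample divisor $A$ on $Z$ and
a smooth weight $\rho$ on it with $\omega_A=dd^c\rho>0$.
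\end{say}

\begin{say}[Positivity along every ray]\label{step3}
Write a finite set of generators of $k$ with a common denominator in some
$S_b$. By \eqref{base}, the space $H^0(Z,H_b)$ then defines a birational map,
so $H_b$ is big. For a suitable multiple $b_0$ of $b$, the divisor $H_{b_0}-A$
is $\mathbb Q$-linearly equivalent to an effective one. By \eqref{base} again,
$\mu^*D_{b_0}-f^*A$ is pseudo-effective. Since $D_{b_0}$ is $G$-bounded,
Lemma \ref{dominate} shows that $\mu^*G-\varepsilon f^*A$ is pseudo-effective
for some $\varepsilon>0$.

Now let $b$ be \emph{any} nonzero element of $\mathcal C\cap\Lambda$. We do
not assume that a multiple of $D_b$ has a section. Since $D_b-G$ is
pseudo-effective, $\mu^*D_b$ has a psh weight with curvature at least
$\varepsilon f^*\omega_A$. This weight is the pull-back of a psh weight on
$D_b$, because $\mu$ is an isomorphism outside a subset of $X$ of codimension
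at least two. By Lemma \ref{klt}, there are positive rational numbers $t$ and
$\delta$, and a klt weight $\phi$ on $tD_b-K_X$, such that
\begin{equation}\label{strict}
dd^c\mu^*\phi\geq\delta f^*\omega_A.
\end{equation}

For a prime divisor $P\subset Y$ with $P\to Q$, put
$$
c_P=\frac{\ord_PE_b+t^{-1}\ord_PK_{Y/X}}{m_P},\qquad\text{and let}\qquad
H'_b=\sum_Q\Bigl(\min_{P\subset Y,\ P\to Q}c_P\Bigr)Q.
$$
By \eqref{base} and $K_{Y/X}\geq 0$, we have $H'_b\geq H_b$. Since $K_{Y/X}$
is exceptional, we also have
\begin{equation}\label{upper}
m_P\ord_QH'_b\leq\ord_PE_b
\quad\text{if }P\text{ is a prime divisor of }X\text{ with }P\to Q.
\end{equation}
\end{say}

\begin{lem}\label{step4}
In the situation of \ref{step3}, put $\Gamma=t(H'_b-H_b)\geq0$. Then
$tH'_b-K_Z$ has a psh weight $\psi'$ such that $dd^c\psi'\geq\delta\omega_A$
and $|h_\Gamma|^2e^{-\psi'}$ is locally integrable.
\end{lem}

\begin{proof}
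We write $|dx|^2$ for the Lebesgue measure in local coordinates $x$. Since
$\phi$ is a weight on $tD_b-K_X$, the local expressions
$|\tau^b|^{2t}e^{-\phi}|dx|^2$ define a positive measure $\nu$ on $X$, possibly
of infinite mass. We regard it as a measure on $Y$ without mass on proper
analytic subsets. Integration along the fibers gives
$$
f_*\nu=e^{-\psi}|dz|^2,
$$
where $\psi$ is defined almost everywhere and transforms as a weight on
$-K_Z$. Let $h$ and $h'$ be local multivalued equations of $H_b$ and $H'_b$.
We put
$$
\psi'=\psi+t\log|h'|^2.
$$

\emph{Integrability.} By \eqref{base}, the quotient $|\mu^*\tau^b|/|f^*h|$ is
locally bounded on $Y$. Since $f$ is proper and $e^{-\phi}$ is locally
integrable on $X$, the function
$|h|^{-2t}e^{-\psi}=|h_\Gamma|^2e^{-\psi'}$ is locally integrable on $Z$. In
particular, $e^{-\psi}$ is finite almost everywhere.

\emph{Curvature on an open set.} Choose an effective integral divisor
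$B\geq tE_b+K_{Y/X}$ on $Y$ whose components are $\mu$-exceptional or are
components of $E_b$. Let $s_B$ be its canonical section, and let $\sigma$ be a
nonzero section of $A$. A section of $B+lf^*A$ is a meromorphic function whose
poles on $X$ are components of $E_b$ or lie over $\xdiv\sigma$. All these
divisors are special, so the function belongs to $k$ by \eqref{special}. For
$l\gg 0$, the sheaf $f_*\mathcal O_Y(B)\otimes\mathcal O_Z(lA)$ is globally
generated. It therefore has rank one, and
\begin{equation}\label{rankone}
H^0(Y_z,\mathcal O_{Y_z}(B))=\mathbb C\,s_B\quad\text{for general }z\in Z.
\end{equation}
In particular, $f$ has connected fibers.

Consider the global function $\gamma=\delta(\log|\sigma|^2-\rho)$ on $Z$, and
write $e^{-f^*\gamma}\nu=e^{-\beta}|dy|^2$ on $Y$. If $J$ is the Jacobian of
$\mu$, then
$$
\beta=\mu^*\phi+f^*\gamma-t\log|\mu^*\tau^b|^2-\log|J|^2.
$$
By \eqref{strict} and the choice of $B$, the weight
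$\phi_F=\beta+\log|s_B|^2$ on $F=B-K_Y$ is psh. The section $s_B\otimes dz^{-1}$
of $K_{Y/Z}+F$ has squared $L^2$ norm $e^{-\psi(z)-\gamma(z)}$ on $Y_z$, and
this is finite for almost every $z$. By \eqref{rankone}, the fiberwise Bergman
weight is equal to
$$
\log|s_B|^2+f^*(\psi+\gamma)
$$
almost everywhere. Theorem \ref{bergman} says that it has a psh
representative.

Let $Z_0\subset Z$ be a nonempty Zariski open set over which $f$ is smooth and
$B$ contains no fiber, and which is disjoint from $\xdiv\sigma$ and from the
support of $H'_b$. By working near a point of $Y_z\setminus B$, we see that
$\psi+\gamma$ has a psh representative on $Z_0$. We use this representative
from now on. Since $dd^c\gamma=-\delta\omega_A$ on $Z_0$, the weight
$\psi'-\delta\rho$ is psh on $Z_0$.

\emph{Extension.} Let $Q$ be a prime divisor of $Z$, and choose $P\subset Y$
with $P\to Q$ and $c_P=\ord_QH'_b$. At each point of a dense Zariski open
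subset of $P$, there are coordinates in which $Q=\{z_1=0\}$,
$$
f(y)=(y_1^{m_P},y_2,\ldots,y_d),
$$
and $|\mu^*\tau^b|^{2t}|J|^2$ is comparable to $|y_1|^{2tm_Pc_P}$. The psh
weight $\mu^*\phi$ is locally bounded above. By integrating $\nu$ only over a
small polydisc, we obtain
$$
e^{-\psi}\geq C^{-1}|z_1|^{2tc_P}|z_1|^{2/m_P-2}\geq C^{-1}|z_1|^{2tc_P}
$$
near the image point. Thus $\psi'$ is bounded above there. These image points
contain a dense Zariski open subset of $Q$. It follows that
$\psi'-\delta\rho$ extends as a psh weight outside an analytic subset of
codimension at least two, and hence to all of $Z$.
\end{proof}

\begin{say}[End of the proof of Proposition \ref{key}]\label{step5}
Let $\mathcal C'\subset\mathcal C$ be a rational simplicial cone on which
$b\mapsto H_b$ is linear. By \ref{step2}, it is enough to prove that
$S_{\mathcal C'}=\bigoplus_{b\in\mathcal C'\cap\Lambda}S_b$ is finitely
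generated.

Let $b_1,\ldots,b_s\in\Lambda$ be linearly independent generators of
$\mathcal C'$. We apply \ref{step3}, Lemma \ref{step4}, and Lemma \ref{approx}
to each $b_j$, with a common $\delta$. We obtain positive rational numbers
$t_j$ and effective $\mathbb Q$-divisors $\Delta_j$ and
$\Gamma_j=t_j(H'_{b_j}-H_{b_j})$ such that $(Z,\Delta_j-\Gamma_j)$ is sub-klt
and
$$
K_Z+\Delta_j-\Gamma_j+\tfrac\delta2A\sim_{\mathbb Q}t_jH_{b_j}.
$$
Let $\pi:\widetilde Z\to Z$ be a log resolution of $\sum(\Delta_j+\Gamma_j)$
obtained by blow-ups. Write
$$
K_{\widetilde Z}+B_j^+-B_j^-=\pi^*(K_Z+\Delta_j-\Gamma_j),
$$
where $B_j^+$ and $B_j^-$ are effective and have no common component. The
coefficients of $B_j^+$ are less than one, and $\pi_*B_j^-\leq\Gamma_j$ because
$\Delta_j$ is effective. Put $\widetilde H_j=\pi^*H_{b_j}+t_j^{-1}B_j^-$. Then
$$
\widetilde H_j\geq\pi^*H_{b_j}\qquad\text{and}\qquad
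\pi_*\widetilde H_j\leq H'_{b_j}.
$$
For $b=\sum n_jb_j$ with $n\in\mathbb N^s$, we therefore have
\begin{align*}
S_b\tau^{-b}=H^0\bigl(Z,\textstyle\sum n_jH_{b_j}\bigr)
&\subset H^0\bigl(\widetilde Z,\textstyle\sum n_j\widetilde H_j\bigr)\\
&\subset H^0\bigl(Z,\textstyle\sum n_jH'_{b_j}\bigr)\subset S_b\tau^{-b}.
\end{align*}
To see the last inclusion, we check \eqref{Sb} on each prime divisor of $X$.
For horizontal divisors we use $b\in\mathcal C$, and for the others we use
\eqref{upper}. Hence all these spaces are equal.

Choose an effective $\pi$-exceptional $\mathbb Q$-divisor $\widetilde E$ with
small coefficients such that $\widetilde A=\frac\delta2\pi^*A-\widetilde E$ is
ample. Then
$$
t_j\widetilde H_j\sim_{\mathbb Q}
K_{\widetilde Z}+\widetilde A+(B_j^++\widetilde E),
$$
and Theorem \ref{fg} applies to the right hand sides. By passing to a Veronese
subring, we find a positive integer $l$ such that
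$$
S'=\bigoplus_{n\in\mathbb N^s}S_{l\sum n_jb_j}
$$
is finitely generated.

The lattice $\sum\mathbb Z\,lb_j$ has finite index, say $e$, in
$\Lambda\cap\sum\mathbb R\,b_j$. Decompose $S_{\mathcal C'}$ according to its
cosets. The summand of the zero coset is $S'$. If a summand contains a nonzero
homogeneous element $u$, then multiplication by $u^{e-1}$ embeds this summand
into $S'$ as an ideal. Thus $S_{\mathcal C'}$ is a finite $S'$-module.
This proves Proposition \ref{key}. \qed
\end{say}

\begin{say}[Modules]
For the rest of this section, $G$ is as in Theorem \ref{main}. The line bundle
$(a+1)G-K_X$ is semi-positive, so $G$ is of adjoint type. Proposition
\ref{key} with $r=1$ and $D_1=G$ shows that $R$ is finitely generated. In
particular, $R$ is Noetherian.
\end{say}

\begin{prop}\label{rank1}
If $M$ is a $G$-bounded line bundle, then $\bigoplus_{m\geq0}H^0(X,M+mG)$ is a
finitely generated $R$-module.
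\end{prop}

\begin{proof}
We may assume that $N=M+m_0G$ has a nonzero section $u$ for some $m_0\geq 0$.
Choose a rational $t>0$ such that $t\log|u|^2$ is klt, and an integer $l\geq1$
with $tl\geq a$. Put $D_1=G$ and $D_2=N+lG$. Since
$$
tD_2-K_X=tN+(tl-a)G+(aG-K_X),
$$
the line bundle $D_2$ is of adjoint type. It is $G$-bounded, and $D_2-G$ is
pseudo-effective. By Proposition \ref{key}, the ring
$\bigoplus_{i,j\geq0}H^0(X,iG+jD_2)$ is finitely generated. Hence its part with
$j=1$ is a finitely generated module over its part with $j=0$, which is $R$.
The part with $j=1$ is $\bigoplus_{m\geq m_0+l}H^0(X,M+mG)$, and it has finite
codimension in the module of the statement.
\end{proof}

\begin{prop}\label{rankr}
Let $E$ be a holomorphic vector bundle on $X$ and let $V$ be a nonzero graded
$R$-submodule of $\bigoplus_{m\geq0}H^0(X,E\otimes mG)$. Let
$\xi_1,\ldots,\xi_r$ be a maximal family of homogeneous elements of $V$ which
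are linearly independent at a general point, after trivializing $G$ there. Let
$N$ be the divisorial part, with multiplicities, of the zero locus of
$w=\xi_1\wedge\cdots\wedge\xi_r$. If $N$ is $G$-bounded, then $V$ is finitely
generated.
\end{prop}

\begin{proof}
Let $m_i$ be the degree of $\xi_i$. By maximality, an element $\xi\in V$ of
degree $m$ can be written uniquely as $\xi=\sum g_i\xi_i$, where $g_i$ is a
meromorphic section of $(m-m_i)G$. The section $g_iw$ is obtained from $w$ by
replacing $\xi_i$ with $\xi$, so it is holomorphic. Thus the poles of $g_i$
are bounded by $N$, and $\xi\mapsto(g_i)$ is an injective $R$-linear map
$$
V\longrightarrow\bigoplus_{i=1}^r\bigoplus_{m\geq0}H^0(X,(N-m_iG)+mG).
$$
The target is finitely generated by Proposition \ref{rank1}, and $R$ is
Noetherian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\geq0$ and $\eta\geq0$ be the curvature forms of smooth metrics on
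$G$ and $aG-K_X$. Then $\eta-a\theta$ represents $c_1(X)$. By Yau's theorem,
every K\"ahler class $\alpha$ contains a K\"ahler form $\omega_\alpha$ whose
Ricci form is $\eta-a\theta$. For this metric, the mean curvature of $T_X$ is
the endomorphism associated with the hermitian form $\eta-a\theta$.

We first treat $\bigoplus_{m>a}H^q(X,mG)$. For $m>a$, the line bundle
$mG-K_X$ has a metric with curvature $\eta+(m-a)\theta\geq0$. The kernel of
this form at $x$ is
$$
\mathcal K_x=\ker\theta_x\cap\ker\eta_x,
$$
which does not depend on $m$. Let $V_m$ be the space of holomorphic sections
of $\bigwedge^qT_X\otimes mG$ which take values in
$\bigwedge^q\mathcal K_x\otimes(mG)_x$ at every point $x$. Then
$V=\bigoplus_{m>a}V_m$ is an $R$-module. Lemma \ref{harmonic}, applied with one
fixed K\"ahler form, gives an $R$-linear isomorphism
$$
V\simeq\bigoplus_{m>a}H^q(X,mG).
$$
As a module of sections of vector bundles, $V$ is torsion-free.

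Assume that $V\ne0$, and take $w$ and $N$ as in Proposition \ref{rankr}. Then
$w$ is a section of $E'=\bigwedge^r\bigwedge^qT_X\otimes m_0G$, where
$m_0=\sum m_i$, and $w(x)$ lies in
$\bigwedge^r\bigwedge^q\mathcal K_x\otimes(m_0G)_x$. Given a K\"ahler class
$\alpha$, equip $E'$ with the metric induced by $\omega_\alpha$ and the metric
of $G$. The mean curvature of $T_X$ annihilates $\mathcal K_x$. Hence
$$
\mathcal M(E')w=m_0(\tr_{\omega_\alpha}\theta)\,w.
$$
By Lemma \ref{bochner}, we have
$N\cdot\alpha^{n-1}\leq m_0\,G\cdot\alpha^{n-1}$. Neither $N$ nor $m_0$ depends
on $\alpha$. Thus $N$ is $G$-bounded, and $V$ is finitely generated by
Proposition \ref{rankr}.

Next let $V=\bigoplus_{m\geq0}H^0(X,(\Omega_X^1)^{\otimes p}\otimes mG)$, which
is again torsion-free. We may assume that $V\ne 0$. Since $\eta\geq0$ and
$\theta\geq0$, we have
$\mathcal M(\Omega^1_X)\leq a(\tr_{\omega_\alpha}\theta)\,\mathrm{Id}$.
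For $E'=\bigwedge^r((\Omega_X^1)^{\otimes p})\otimes m_0G$, this gives
$$
\mathcal M(E')\leq(m_0+apr)(\tr_{\omega_\alpha}\theta)\,\mathrm{Id}.
$$
Lemma \ref{bochner} and Proposition \ref{rankr} show as before that $V$ is
finitely generated.

Finally, Lemma \ref{harmonic} with $F=mG$ identifies
$\bigoplus_{m>0}H^q(X,K_X+mG)$ with an $R$-submodule of
$\bigoplus_{m>0}H^0(X,\Omega_X^{n-q}\otimes mG)$. Since $\Omega_X^{n-q}$ is a
subbundle of $(\Omega^1_X)^{\otimes(n-q)}$ and $R$ is Noetherian, this
submodule is finitely generated and torsion-free.
\end{proof}

\section{Proofs of the corollaries}\label{cors}

\begin{proof}[Proof of Corollary \ref{growth}]
Put $V=\bigoplus_{m>a}H^q(X,mG)$. By Theorem \ref{main} and the Hilbert--Serre
theorem, the Hilbert function of $V$ is eventually a quasi-polynomial. If
$\kappa(G)=-\infty$, then $R=\mathbb C$ and $V$ is finite-dimensional. This
proves (1). If $\kappa(G)\geq0$, then $R$ is a domain of Krull dimension
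$\kappa(G)+1$. A nonzero finitely generated torsion-free $R$-module has the
same dimension, so its Hilbert quasi-polynomial has degree $\kappa(G)$.
This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{kappa}]
By the Hirzebruch--Riemann--Roch theorem, $\chi(X,mG)$ is a nonzero polynomial
in $m$ of degree at least $k$. Hence there is an index $q$ for which the
quasi-polynomial of Corollary \ref{growth} is nonzero and has degree at least
$k$. This excludes case (1) of that corollary, and case (2) gives
$\kappa(G)\geq k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ricci}]
The line bundle $-K_X$ is semi-positive, so condition (ii) holds with $a=0$
for every $G$. For the last assertion we take $G=-K_X$. The generating series
of a function which is eventually a quasi-polynomial is rational.
\end{proof}

\section{Examples: projective bundles over curves}\label{ex}

In this section, $C$ is a smooth projective curve of genus $g\geq1$ and $L$ is
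a non-torsion line bundle of degree zero on $C$. For a vector bundle
$\mathcal E$ on $C$, we put $X=\mathbb P_C(\mathcal E)$ and
$G=\mathcal O_X(1)$. Then $H^q(X,mG)=H^q(C,S^m\mathcal E)$ for $m\geq0$. If
$\mathcal E$ is unitary flat, then $G$ is semi-positive. The three varieties
below are well known. They are discussed in connection with injectivity
theorems in \cite[Section 5]{fujino}.

The first example satisfies our hypotheses and is not semi-ample.

\begin{ex}\label{ex1}
Let $g=1$ and $\mathcal E=\mathcal O_C\oplus L\oplus L^{-1}$. Then
$-K_X=3G$, so Theorem \ref{main} applies with $a=0$. If $x_0,x_1,x_2$ correspond
to the three summands, then $R=\mathbb C[x_0,x_1x_2]$ and
$$
\bigoplus_{m\geq0}H^1(X,mG)\simeq H^1(C,\mathcal O_C)\otimes R.
$$
Thus $h^1(X,mG)=\lfloor m/2\rfloor+1$, which is not eventually a polynomial.
We have $\kappa(G)=1$, whereas the numerical dimension of $G$ and Berndtsson's
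exponent $n-q$ are both equal to two. Every line bundle numerically equivalent
to a positive multiple of $G$ has Iitaka dimension at most one, by the same
count of monomials. Hence none of them is semi-ample.
\end{ex}

Condition (ii) is needed even when $R$ is finitely generated.

\begin{ex}
Let $g\geq2$ and $\mathcal E=\mathcal O_C\oplus L$. Then $G$ is semi-positive,
$R$ is a polynomial ring in one variable, and $\kappa(G)=0$. On the other hand,
$$
h^1(X,mG)=\sum_{j=0}^mh^1(C,L^j)=g+m(g-1)
$$
is unbounded. So $\bigoplus_mH^1(X,mG)$ is not finitely generated over $R$.
\end{ex}

Nefness of $G$ and $aG-K_X$ is not sufficient.

\begin{ex}[{cf.~\cite[Example 1.7]{dps1}, \cite[Example 5.1]{fujino}}]
Let $g=1$ and let $\mathcal E$ be the non-split extension of $\mathcal O_C$ by
$\mathcal O_C$. Then $G$ and $-K_X=2G$ are nef. By \cite{atiyah}, we have
$h^0(C,S^m\mathcal E)=h^1(C,S^m\mathcal E)=1$ for every $m\geq0$. Thus
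$R=\mathbb C[s]$ with $s$ of degree one. In the exact sequence
$$
H^1(C,S^m\mathcal E)\xrightarrow{\ s\ }H^1(C,S^{m+1}\mathcal E)
\longrightarrow H^1(C,\mathcal O_C)\longrightarrow0,
$$
the second map is an isomorphism, so the first map is zero. Therefore $s$
annihilates the infinite-dimensional module $\bigoplus_mH^1(X,mG)$, and this
module is not finitely generated.
\end{ex}

In the last example, the cohomology changes when we twist by the multiplier
ideals of a metric with minimal singularities. This leads to the following
question, which we leave open.

\begin{ques}
Let $G$ be a pseudo-effective line bundle of adjoint type on a compact K\"ahler
manifold $X$, and let $h$ be a semi-positively curved singular metric on $G$
with minimal singularities. Is
$$
\bigoplus_{m>0}H^q\bigl(X,\mathcal O_X(K_X+mG)\otimes\mathcal J(h^m)\bigr)
$$
a finitely generated module over the section ring of $G$?
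\end{ques}

\end{document}
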